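\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\title{Epicyclic theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GT}{\bar{\mathbb{G}}_T}
\newcommand{\La}{\tilde\Lambda}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{example}[theorem]{Example}

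\begin{document}
\maketitle

\begin{abstract}
We axiomatize the theory classified by Connes--Consani's epicyclic topos by adding three independent sequents to the theory of oriented groupoids. Only one of them is infinitary; we show that no change of signature can remove this feature, and we determine the finitary consequences of the theory. We then axiomatize the theories classified by all the subtoposes of the epicyclic topos, and list those of presheaf type. The classifying property is shown to hold, for each of them, in arbitrary $\infty$-toposes.
\end{abstract}

\tableofcontents

\section{Introduction}

The epicyclic topos $[\La,\Set]$ was introduced by Connes and Consani as a geometric setting for cyclic homology and its $\lambda$-operations, and its points were determined in \cite{CC}. Caramello and Wentzlaff \cite{CW} showed that it classifies a geometric theory $\T_E$ of oriented groupoids, and set out to find as economical an axiomatization of it as possible. Their main theorem \cite[Theorem 2.11]{CW} adds to the theory of oriented groupoids two axioms and two infinite schemes of infinitary sequents, in unboundedly many variables.

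In this paper we improve on that theorem in three respects.

\begin{enumerate}
\item \emph{The axioms.} Three independent sequents suffice, each with at most two free variables and only one of them infinitary (Theorem \ref{thm:axioms}). A finitary axiomatization is impossible over any signature, and the same holds for every consistent quotient of $\T_E$ (Theorem \ref{thm:notcoherent}). The finitary consequences of $\T_E$ have an explicit axiomatization; they form a decidable theory which is not finitely axiomatizable (Theorem \ref{thm:finitary}).

\item \emph{The toposes classified.} We classify all the subtoposes of the epicyclic topos, in terms of filters of ideals in a sequence of explicit monoids, and axiomatize the theory of each (Theorem \ref{thm:quotients}). There are $2^{2^{\aleph_0}}$ of them, and not all have enough points. We describe those with enough points by their models (Theorem \ref{thm:points}), and list those which are presheaf toposes (Theorem \ref{thm:presheaf}).

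\item \emph{The toposes in which models are taken.} The $\infty$-topos of space-valued functors on $\La$ classifies $\T_E$ among all $\infty$-toposes, with no hypercompleteness assumption, and likewise for every quotient (Theorem \ref{thm:infty}).
\end{enumerate}

The structure of the set-based models of $\T_E$ is essentially that found in \cite{CC}, and Theorem \ref{thm:axioms} is a short step from it; most of the work goes into the other results. Subtoposes have been studied for the topos $[\N^\ast,\Set]$ of the multiplicative monoid of positive integers, which is the one-object part of the epicyclic topos. We refer to Hemelaer's papers \cite{H1} and \cite{H2}, the second of which determines its subtoposes of monoid type. For many categories every subtopos of the presheaf topos comes from a full subcategory (cf.\ \cite{Marques}), but $\La$ is far from having this property. The coherence of theories of flat functors, in their own signature, is the subject of \cite{BKR}. Finally, a general theorem of Raptis and Sch\"appi \cite{RS} extends the result of \cite{CW} to \emph{hypercomplete} $\infty$-toposes. As they point out, the restriction cannot be dropped for general sites without finite limits; we remove it by using the combinatorics of $\La$.

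Section 2 gives the three axioms, and section 3 treats the quotients. Section 4 deals with finitary axioms, and section 5 with $\infty$-toposes. Our metatheory is classical.

\section{The epicyclic theory}

We first recall the setting of \cite{CW}. Composability conditions are left implicit in formulae.

\begin{definition}
\begin{enumerate}[(a)]
\item The signature is that of groupoids, with a sort of objects and a sort of arrows, together with two predicates $P$ (positivity) and $T$ (non-triviality) on arrows. The theory $\GT$ of \emph{oriented groupoids} consists of the axioms of groupoids and the sequents
\begin{gather*}
\top\vdash_a P(1_a),\qquad P(f)\wedge P(g)\vdash_{f,g}P(g\circ f),\\
P(f)\wedge P(f^{-1})\vdash_f f=1_{\dom f},\qquad \top\vdash_f P(f)\vee P(f^{-1}),\\
T(f)\vdash_f\dom f=\cod f,\qquad T(1_a)\vdash_a\bot,\\
\dom f=\cod f\vdash_f (f=1_{\dom f})\vee T(f).
\end{gather*}
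A \emph{loop} is an endomorphism. It is \emph{strict} if it is positive and not an identity.

\item For $n\ge1$, the oriented groupoid $X_n$ has $\Z/n\Z$ as set of objects. It has an arrow $i\to i+m$ of \emph{length} $m$ for each object $i$ and each $m\in\Z$, which is positive when $m\ge0$. We write $\xi_i\colon i-1\to i$ for the arrows of length $1$. The \emph{epicyclic category} $\La$ is the full subcategory of the category of $\GT$-models on the $X_n$.

\item The \emph{epicyclic theory} $\T_E$ consists of all the geometric sequents valid in every $X_n$.
\end{enumerate}
\end{definition}

In \cite{CW} the theory $\GT$ contains a further axiom and a further infinite scheme. We shall not need them, so for us $\GT$ is finite.

Let $\Phi_n(x_1,\dots,x_n)$ be the formula saying that the $x_i$ are positive and that $x_n\circ\dots\circ x_1$ is defined and is a strict loop. We rely on two known facts.

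\begin{enumerate}[F{a}ct 1.]
\item Evaluation at $(\xi_1,\dots,\xi_n)$ identifies the homomorphisms $X_n\to M$ with the tuples satisfying $\Phi_n$ in $M$. For every full subcategory $\mathcal A$ of $\La$, the topos $[\mathcal A,\Set]$, with its tautological model, classifies the theory of all geometric sequents valid in the objects of $\mathcal A$ (\cite[Lemmas 2.3 and 2.9]{CW} and \cite[Theorem 6.29]{C1}). In particular $[\La,\Set]$ classifies $\T_E$.

\item A geometric theory over a countable signature, with countably many axioms involving only countable disjunctions, proves every geometric sequent valid in its set-based models (\cite[Theorem 6.2.4]{MR}).
\end{enumerate}

\begin{theorem}\label{thm:axioms}
The theory $\T_E$ is axiomatized by $\GT$ and the sequents
\begin{enumerate}[\upshape(E1)]
\item $\top\vdash_{[\,]}(\exists f)\,T(f)$,
\item $\top\vdash_{a,b}(\exists f\colon a\to b)\,P(f)$,
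\item $\Phi_1(f)\wedge\Phi_1(g)\wedge\dom f=\dom g\vdash_{f,g}\bigvee_{m,n\ge1}f^m=g^n$.
\end{enumerate}
None of the three follows from the other two and $\GT$. Every axiomatization of $\T_E$ over $\GT$ contains a sequent with empty context and a sequent whose context has at least two variables.
\end{theorem}

In the presence of (E1) one can merge (E2) into the conclusion of (E3), at the cost of more variables. So the least possible number of additional sequents is exactly two.

The proof requires two lemmas. Call a set-based model of $\GT$ and (E1)--(E3) an \emph{epicyclic groupoid}. For a totally ordered abelian group $H$, an \emph{$H$-groupoid} is an oriented groupoid whose arrows $a\to b$ are the triples $(b,h,a)$ with $h\in H$, composed by adding the middle entries, and in which $(a,h,a)$ is positive if and only if $h\ge0$. We put
\[
A_{ab}=\{h\in H\mid (b,h,a)\text{ is positive}\}.
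\]
These are upper subsets of $H$, and $A_{ab}+A_{bc}\subseteq A_{ac}$. In particular, if $k\in A_{ba}$ then $-k$ is a lower bound of $A_{ab}$.

\begin{lemma}\label{lem:coord}
Up to isomorphism, the epicyclic groupoids are the non-empty $H$-groupoids, for non-zero subgroups $H$ of $\Q$, in which all the $A_{ab}$ are non-empty.
\end{lemma}

\begin{proof}
Such $H$-groupoids clearly satisfy the axioms. Conversely, let $M$ be epicyclic. If a composite of two positive arrows is an identity then so are both. Hence positive powers of strict loops are strict. By totality, a loop is strict as soon as one of its positive powers is.

Let $f,g$ be strict loops at the same object. By (E3), some $f^m$ with $m\ge1$ commutes with $g$. Thus $(g^{\pm1}fg^{\mp1})^m=f^m$, and $g^{\pm1}fg^{\mp1}$ is strict. The order of the vertex group is therefore invariant on both sides. In such a group $m$-th roots are unique, so $gfg^{-1}=f$. Each vertex group is thus abelian and, by (E3), isomorphic to an ordered subgroup of $\Q$.

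By (E1) and (E2), $M$ is connected and its vertex groups are non-trivial. Since they are abelian, conjugation identifies them canonically. We claim that it respects their orders. If not, there is a strict loop $h_a$ at $a$ whose conjugate $h_b$ at $b$ has a strict inverse. Choose positive arrows $f\colon a\to b$ and $g\colon b\to a$. Then $gh_b^{-k}f=(gf)h_a^{-k}$ is positive for all $k\ge0$, which is impossible in a subgroup of $\Q$.

Finally, let $H$ be the vertex group at an object $o$, choose arrows $t_a\colon o\to a$, and set $(b,h,a)=t_b\,h\,t_a^{-1}$. The $A_{ab}$ are non-empty by (E2).
\end{proof}

We call $H$ the \emph{group} of $M$, and the choice of the $t_a$ a choice of \emph{coordinates}.

\begin{lemma}[cf.\ {\cite[\S\S2.2 and 3.1]{CC}}]\label{lem:union}
An epicyclic groupoid with $n$ objects and cyclic group is isomorphic to $X_n$. Every epicyclic groupoid is a directed union of subgroupoids of this kind.
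\end{lemma}

\begin{proof}
Order the arrows with a fixed domain $a$ by putting $f\le g$ when $gf^{-1}$ is positive. Precomposition with the strict generator of the group at $a$ is an automorphism $\theta$ of this total order. It has $n$ orbits, each increasing and unbounded in both directions by Lemma \ref{lem:coord}. Intervals are therefore finite, and the arrows can be listed increasingly as $(f_i)_{i\in\Z}$, with $\theta f_i=f_{i+n}$. Sending $f_jf_i^{-1}$ to the arrow of length $j-i$ with domain $i$ gives an isomorphism onto $X_n$.

For the second assertion, fix coordinates and restrict to a finite non-empty set of objects and a non-zero cyclic subgroup of $H$. Such a subgroup is cofinal in $H$, so the resulting subgroupoid is epicyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:axioms}]
The axioms hold in each $X_n$. Geometric sequents are preserved by directed unions, so every epicyclic groupoid is a model of $\T_E$ by Lemma \ref{lem:union}. Fact 2 gives the first assertion.

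The empty groupoid, the disjoint union $\Z\sqcup\Z$ of two copies of $X_1=\Z$, and the ordered group $\R$ violate respectively (E1), (E2) and (E3), and satisfy the other axioms.

Every sequent with non-empty context holds in the empty groupoid. Every object or arrow of $\Z\sqcup\Z$ lies in a retract isomorphic to $\Z$, so a sequent of $\T_E$ whose context has at most one variable holds in $\Z\sqcup\Z$. This proves the last assertion.
\end{proof}

\section{The quotients of the epicyclic theory}

A \emph{quotient} of $\T_E$ is a geometric theory over the same signature which proves $\T_E$; quotients with the same theorems are identified. By Caramello's duality theorem \cite[Chapter 3]{C2}, taking classifying toposes is a bijection between the quotients of $\T_E$ and the subtoposes of $[\La,\Set]$. In this section we determine them all.

\begin{notations}
\begin{enumerate}
\item A homomorphism $x$ \emph{factors through} $u$ if $x=zu$ for some $z$. For $x\colon X_n\to M$ we put $l(x)=x(\xi_n\circ\dots\circ\xi_1)$. An arrow $u\colon X_n\to X_m$ has \emph{degree} $k$ if $l(u)$ has length $km$.

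\item $\Gamma_n$ is the monoid of endomorphisms of $X_n$ which are bijective on objects. An element of degree $k$ is specified by the image of the object $0$ and by integers $0<s_1<\dots<s_{n-1}<kn$ representing the non-zero classes modulo $n$; here $s_i$ is the length of the image of $\xi_i\circ\dots\circ\xi_1$. So there are $nk^{n-1}$ elements of degree $k$, and $\Gamma_1=\N^\ast$.

\item We write $y_n=\La(X_n,-)$. Its subobjects are the \emph{cosieves} on $X_n$. For a cosieve $S$ on $X_n$ and $u\colon X_n\to X_m$ we put $u^*S=\{v\mid vu\in S\}$ and $S^\circ=S\cap\Gamma_n$.

\item For a left ideal $I$ of $\Gamma_n$, possibly empty, $\hat I$ is the cosieve of arrows with domain $X_n$ which either are not injective on objects or factor through an element of $I$. For $w\in\Gamma_n$ we put $(I:w)=\{v\in\Gamma_n\mid vw\in I\}$.

\item For such an ideal, $\tau_I$ is the sequent
\[
\Phi_n(\vec x)\ \vdash_{\vec x}\ \bigvee_{i<j}(\dom x_i=\dom x_j)\ \vee\ \bigvee_{u\in I}(\exists\vec z)\big(\Phi_n(\vec z)\wedge\vec x=u(\vec z)\big),
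\]
where $u(\vec z)$ is obtained by writing each $u(\xi_i)$ as a composite of the $\xi_j$ and replacing $\xi_j$ by $z_j$.
\end{enumerate}
\end{notations}

\begin{lemma}\label{lem:homs}
Let $M$ and $N$ be epicyclic groupoids.
\begin{enumerate}[(a)]
\item Two homomorphisms $N\to M$ are equal if they agree on a non-identity loop and on a connected subgraph containing all the objects of $N$. In particular, homomorphisms which are surjective on objects are epimorphisms among epicyclic groupoids.
\item A homomorphism which is injective on objects is an \emph{embedding}, that is, an isomorphism onto a subgroupoid.
\item Every arrow of $\La$ is a composite $de$ in $\La$, where $e$ is surjective on objects and $d$ is a full embedding. Full embeddings in $\La$ have retractions.
\item Let $x\colon X_n\to M$ be an embedding. It can be written as $z_ku_k$, with $u_k\in\Gamma_n$ of degree $k$, if and only if $l(x)$ has a $k$-th root. In that case $z_k$ is an embedding, and $u_k$ is unique up to composition on the left with an automorphism. If $k$ divides $k'$ and $u_{k'}$ exists, then $u_{k'}$ factors through $u_k$. The images of the $z_k$ form a directed family, whose union is the full subgroupoid on the objects in the image of $x$.
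\end{enumerate}
\end{lemma}

\begin{proof}
(a) The equalizer is a connected subgroupoid containing all objects. By (E3) and the uniqueness of roots in $M$, it contains a whole vertex group. So it is $N$.

(b) Homomorphisms preserve $T$, so they are faithful. If one is injective on objects, it is therefore injective on arrows. It then reflects $T$, and it reflects $P$ by totality.

(c) The factorization follows from Lemma \ref{lem:union}. The objects of a non-empty full subgroupoid of $X_m$ form an $m$-periodic subset $A$ of $\Z$, and the monotone map $i\mapsto\max\{a\in A\mid a\le i\}$ induces a retraction.

(d) We may assume that $x$ is bijective on objects, and choose the coordinates $t_a$ in its image. The subgroupoids containing this image then correspond to the subgroups of $H$ containing $l(x)$. In a factorization as stated, $z_k$ is an embedding by (b), and its image corresponds to $\Z\,l(x)/k$. Conversely, if $l(x)/k\in H$, the corresponding subgroupoid is isomorphic to $X_n$ and yields a factorization. All the assertions follow, since $H$ is the directed union of these cyclic subgroups.
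\end{proof}

\begin{definition}
A \emph{Gabriel filter} on $\Gamma_n$ is a Grothendieck topology on $\Gamma_n\op$. That is, it is a set $J_n$ of left ideals, with $\Gamma_n\in J_n$, such that:
\begin{enumerate}[(i)]
\item if $I\in J_n$ and $w\in\Gamma_n$, then $(I:w)\in J_n$;
\item if $I\in J_n$ and $K$ is a left ideal with $(K:w)\in J_n$ for all $w\in I$, then $K\in J_n$.
\end{enumerate}
A sequence $(J_n)_{n\ge1}$ of Gabriel filters is \emph{admissible} if $(d^*\hat I)^\circ\in J_m$ for every $I\in J_n$ and every full embedding $d\colon X_n\to X_m$.
\end{definition}

\begin{theorem}\label{thm:quotients}
The subtoposes of the epicyclic topos correspond bijectively to the admissible sequences. The subtopos corresponding to $(J_n)$ is $\Sh(\La\op,J)$, where a cosieve $S$ on $X_n$ belongs to $J$ if and only if
\begin{equation}\label{eq:cover}
(u^*S)^\circ\in J_m\quad\text{for all $m$ and all }u\colon X_n\to X_m.
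\end{equation}
It classifies the theory axiomatized by $\GT$, \textup{(E1)--(E3)} and the sequents $\tau_I$ for $I\in J_n$, $n\ge1$. This theory proves $\tau_I$, for a left ideal $I$ of $\Gamma_n$, only if $I\in J_n$.
\end{theorem}

\begin{proof}
An arrow which is injective on objects has the form $dv$, with $v\in\Gamma_n$ and $d$ a full embedding. It lies in $\hat I$ if and only if $v\in I$. Indeed, if $dv=zu$ with $u\in I$, then $z=dz'$ for some $z'\in\Gamma_n$, and $v=z'u$. Also, $dv$ lies in a cosieve $S$ if and only if $v$ does, because $d$ has a retraction. It follows that
\begin{equation}\label{eq:rules}
(\hat I)^\circ=I,\qquad w^*\hat I=\widehat{(I:w)}\quad(w\in\Gamma_n),\qquad S\subseteq\widehat{S^\circ}.
\end{equation}

\emph{From topologies to sequences.} Let $J$ be a Grothendieck topology on $\La\op$, and put $J_n=\{I\mid\hat I\in J\}$. Then $\Gamma_n\in J_n$, and (i) holds by \eqref{eq:rules}. Let $I$ and $K$ be as in (ii), and let $u\in\hat I$. If $u$ is not injective on objects then $u^*\hat K$ is maximal. Otherwise $u=zw$ with $w\in I$, and $u^*\hat K=z^*\widehat{(K:w)}\in J$. Hence $\hat K\in J$, and $J_n$ is a Gabriel filter. By stability and the last formula in \eqref{eq:rules}, every $S\in J$ satisfies \eqref{eq:cover}. In particular $(J_n)$ is admissible.

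Conversely, we show by induction on $n$ that a cosieve $S$ on $X_n$ satisfying \eqref{eq:cover} lies in $J$. Taking $u$ to be the identity gives $\widehat{S^\circ}\in J$, so it suffices to show that $u^*S\in J$ for all $u\in\widehat{S^\circ}$. Either $u\in S$, and this is trivial, or $u=de$ with $e\colon X_n\to X_r$ and $r<n$. In the second case $e^*S$ satisfies \eqref{eq:cover}, so it lies in $J$ by induction, and so does $u^*S=d^*e^*S$. Thus $J$ is determined by $(J_n)$.

\emph{From sequences to topologies.} Let $(J_n)$ be admissible, and define $J$ by \eqref{eq:cover}. It contains the maximal cosieves and is stable. To check transitivity, suppose that $S\in J$ and that $s^*R\in J$ for all $s\in S$. Given $u\colon X_n\to X_m$, put $I=(u^*S)^\circ\in J_m$ and $K=(u^*R)^\circ$. For $w\in I$ we have $(K:w)=((wu)^*R)^\circ\in J_m$. Hence $K\in J_m$, and $R\in J$.

If $\hat I\in J$ then $I=(\hat I)^\circ\in J_n$. Conversely, let $I\in J_n$ and $u\colon X_n\to X_m$. If $u$ is not injective on objects then $u^*\hat I$ is maximal. Otherwise $u=dw$, with $w\in\Gamma_n$ and $d$ a full embedding, and $(u^*\hat I)^\circ=\big(d^*\widehat{(I:w)}\big)^\circ\in J_m$ by admissibility. So $\hat I\in J$, and the two constructions are mutually inverse.

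\emph{The axioms.} In the tautological model, the premise of $\tau_I$ defines $y_n$, and its conclusion cuts out $\hat I\subseteq y_n$. So the quotient classified by $\Sh(\La\op,J)$ proves $\tau_I$ if and only if $\hat I\in J$. The quotient axiomatized by these $\tau_I$ corresponds to a topology $J'\subseteq J$ with the same sequence $(J_n)$, whence $J'=J$.
\end{proof}

\begin{corollary}\label{cor:Q}
The ordered group $\Q$ is a model of every consistent quotient of $\T_E$.
\end{corollary}

\begin{proof}
It has one object, so it satisfies every $\tau_I$ with $n\ge2$. It is divisible, so it satisfies $\tau_I$ for every non-empty $I\subseteq\Gamma_1$. For $n=1$, the sequent $\tau_\emptyset$ contradicts (E1).
\end{proof}

The quotients with enough set-based models, which correspond to the subtoposes with enough points, have a more concrete description. Call a groupoid \emph{object-finite} if it has finitely many objects. Let $\mathcal K$ be an isomorphism-closed class of object-finite epicyclic groupoids. We say that $\mathcal K$ is \emph{hereditary} if it is closed under non-empty full subgroupoids. As in group theory, we say that it is \emph{local} if an object-finite epicyclic groupoid belongs to $\mathcal K$ whenever each finite set of its arrows lies in a subgroupoid belonging to $\mathcal K$.

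\begin{theorem}\label{thm:points}
An epicyclic groupoid is a model of a quotient of $\T_E$ if and only if all its non-empty object-finite full subgroupoids are. Taking object-finite models is a bijection between the quotients with enough set-based models and the hereditary local classes.
\end{theorem}

\begin{proof}
The sequent $\tau_I$ holds in $M$ when every embedding $x\colon X_n\to M$ can be written as $zu$ with $u\in I$. Such a $z$ takes values in the full subgroupoid on the objects in the image of $x$. By Theorem \ref{thm:quotients}, this proves the first assertion. It also shows that the object-finite models of a quotient form a hereditary class, which is local since $X_n$ is finitely generated. This class determines the set-based models, and hence the quotient if it has enough of them.

Now let $\mathcal K$ be hereditary and local. The theory of all geometric sequents valid in $\mathcal K$ has enough models, and we must show that its object-finite models lie in $\mathcal K$. Let $M\notin\mathcal K$ be epicyclic with $n$ objects. By locality and Lemma \ref{lem:union}, there is an embedding $e\colon X_n\to M$ whose image lies in no subgroupoid belonging to $\mathcal K$. Consider the left ideal
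\[
I_e=\{u\in\Gamma_n\mid e\text{ does not factor through }u\}.
\]
Then $\tau_{I_e}$ fails in $M$. We claim that it holds in every $N\in\mathcal K$.

Suppose that an embedding $x\colon X_n\to N$ factors through no element of $I_e$. By heredity we may assume that $x$ is bijective on objects. For each factorization $x=z_ku_k$ of Lemma \ref{lem:homs}(d), $e$ factors through $u_k$. So there is a homomorphism from the image of $z_k$ to $M$ which carries $x$ to $e$. By Lemma \ref{lem:homs}(a) these homomorphisms are compatible, and they define a homomorphism $N\to M$. It is bijective on objects, hence an embedding, and its image contains that of $e$. This contradicts the choice of $e$.
\end{proof}

The object-finite epicyclic groupoids can themselves be listed. For use in section 4 we allow more general groups. Let $H$ be a subgroup of a totally ordered abelian group $W$, and let $x\in W^n$. We denote by $G(H,x)$ the $H$-groupoid on $\{1,\dots,n\}$ in which $(j,h,i)$ is positive if and only if
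\[
(h+x_j-x_i,\ j-i)\ge(0,0)\quad\text{in the lexicographic order of }W\times\Z.
\]
A densely ordered abelian group $H$ is dense in its Cauchy completion $\bar H$, which is again a totally ordered abelian group \cite{CG}. A set $A\subseteq H$ has an infimum in $\bar H$ provided that, for each $\eps>0$, there is $h\in A$ such that $h-\eps$ is a lower bound of $A$.

\begin{lemma}\label{lem:dense}
\begin{enumerate}[(a)]
\item Let $H\neq0$ be densely ordered, and let $M$ be an $H$-groupoid with $n$ objects in which each $A_{ij}+A_{ji}$ contains every $\eps>0$ of $H$. Then $M\cong G(H,x)$ for some $x\in\bar H^n$.
\item The epicyclic groupoids with $n$ objects are, up to isomorphism, $X_n$ and the $G(H,x)$ with $H\subseteq\Q$ non-cyclic and $x\in\R^n$. The latter are classified by the group $H$ and the divisor $\sum_i[x_i]$ on $\R/H$, up to translating the divisor and multiplying both by a positive rational.
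\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $h\in A_{ij}$ and $\eps-h\in A_{ji}$, then $h-\eps$ is a lower bound of $A_{ij}$. So $d_{ij}=\inf A_{ij}$ exists in $\bar H$, and $d_{ij}+d_{ji}\le0$. Also $d_{ii}=0$ and $d_{ik}\le d_{ij}+d_{jk}$. Hence $d_{ij}=x_i-x_j$, where $x_i=d_{i1}$. Thus $(j,h,i)$ is positive if $h+x_j-x_i>0$, and is not positive if $h+x_j-x_i<0$.

A change of coordinates translates the $x_i$ by arbitrary elements of $H$, so we may assume that $x_i-x_j\in H$ only if $x_i=x_j$. The arrows not yet accounted for are the $(j,0,i)$ with $x_i=x_j$. Their positivity defines a total order on each fibre of $i\mapsto x_i$. After renumbering the objects, these are the usual orders.

(b) A non-cyclic $H\subseteq\Q$ is dense, with $\bar H=\R$, and the $G(H,x)$ are epicyclic by Lemma \ref{lem:coord}. In an epicyclic groupoid, $A_{ij}$ is non-empty and bounded below. So for each $\eps>0$ there is $h\in A_{ij}$ with $h-\eps\notin A_{ij}$, and then $\eps-h\in A_{ji}$. Hence (a) applies.

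The proof of (a) shows that $H$ and the divisor determine $M$ up to isomorphism. Conversely, $M$ determines the embedding of its group in $\Q$ up to a positive rational factor. Once this is fixed, it determines the $d_{ij}$ modulo $H$, and so the divisor up to translation.
\end{proof}

\begin{example}
There are exactly $2^{2^{\aleph_0}}$ quotients. There are at most that many because $\La$ is countable. For a subset $B$ of a fixed transcendence basis of $\R$, consider the groupoids isomorphic to $\Q$ or to $G(\Q,(0,t))$ with $t\in B$. They form a hereditary class. It is local, since a subgroupoid with group $\Q$ which contains all the objects of an epicyclic groupoid is the whole groupoid. By Lemma \ref{lem:dense}(b), different sets $B$ give different classes.
\end{example}

\begin{example}
Some subtoposes do not have enough points. For $n=1,2$ let $J_n$ be the dense topology, which consists of the left ideals meeting every $\Gamma_nu$. For $n\ge3$ let $J_n$ consist of all left ideals. For a full embedding $d\colon X_1\to X_2$ and a non-empty ideal $I$ of $\N^\ast$, the ideal $(d^*\hat I)^\circ=\{v\mid\deg v\in I\}$ is dense. So the sequence is admissible.

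Suppose that a set-based model $M$ has two distinct objects, and take an embedding $e\colon X_2\to M$. Let $v,v'\in\Gamma_2$ have degree $2$ and send $\xi_1$ to arrows of length $1$ and $3$ respectively. If $e$ factored through both $vu$ and $v'u$, where $u\in\Gamma_2$, Lemma \ref{lem:homs}(a),(d) would give $v'=\alpha v$ with $\alpha$ an automorphism. This is impossible, as automorphisms preserve lengths. So $I_e$ is dense, although $\tau_{I_e}$ fails in $M$. Thus all set-based models have a single object. Yet the theory does not prove $\top\vdash_{a,b}a=b$, because $\emptyset\notin J_2$.
\end{example}

Recall that a theory is \emph{of presheaf type} if it is classified by a presheaf topos.

\begin{theorem}\label{thm:presheaf}
The consistent quotients of $\T_E$ of presheaf type are exactly the following:
\begin{enumerate}[\upshape(i)]
\item $\T_E$ itself;
\item for each $n\ge2$, the quotient by $\top\vdash_{a_0,\dots,a_n}\bigvee_{i<j}a_i=a_j$, classified by $[\La_{\le n},\Set]$, where $\La_{\le n}$ is the full subcategory on $X_1,\dots,X_n$;
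\item for each set $\Sigma$ of primes, the quotient by $\top\vdash_{a,b}a=b$ and the sequents $\top\vdash_f(\exists g)\,g^p=f$ for $p\in\Sigma$, classified by $[\N^\ast[\Sigma^{-1}],\Set]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set-based models in case (ii) are directed unions of copies of $X_1,\dots,X_n$. In case (iii) they are directed unions of copies of $\Z[\Sigma^{-1}]$. By Fact 2, these quotients are therefore the full geometric theories of $\{X_1,\dots,X_n\}$ and of $\Z[\Sigma^{-1}]$. The first is classified by $[\La_{\le n},\Set]$, by Fact 1. For the second, $[\N^\ast[\Sigma^{-1}],\Set]$ is a subtopos of $[\N^\ast,\Set]=[\La_{\le1},\Set]$, with inverse image $-\otimes_{\N^\ast}\N^\ast[\Sigma^{-1}]$ (see \cite[\S2]{H2}). Its canonical point is conservative, and corresponds to the group whose set of strict elements is $\N^\ast[\Sigma^{-1}]$. So it classifies the theory of $\Z[\Sigma^{-1}]$.

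Conversely, let $\T$ be a consistent quotient of presheaf type, and $\mathcal B$ its category of finitely presentable models. Then $\T$ is classified by $[\mathcal B,\Set]$ with its tautological model, so it is the theory of $\mathcal B$. Moreover its set-based models are filtered colimits of objects of $\mathcal B$ (see \cite[\S6.1]{C2}). The sheaves $Y_n$ associated with the $y_n$ generate this topos, and $Y_n$ is the functor $\Hom(X_n,-)$ on $\mathcal B$.

Let $N\in\mathcal B$ and $R=\mathcal B(N,-)$. Every epimorphic family with codomain $R$ contains a split epimorphism. So $R$ is a subobject of some $Y_n$, and is therefore the sheaf associated with a cosieve on $X_n$. By Lemma \ref{lem:homs}(a),(c), a cosieve is a union of subobjects isomorphic to various $y_m$. Thus $R$ is a union of subobjects isomorphic to various $Y_m$, and it must equal one of them. We obtain $\eta\colon X_m\to N$ such that every homomorphism $X_m\to M$ extends uniquely along $\eta$. This holds for $M\in\mathcal B$ and hence, by taking filtered colimits, for every set-based model $M$ of $\T$.

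The full subgroupoid $N'$ of $N$ on the objects in the image of $\eta$ is a model of $\T$, by Theorem \ref{thm:points}. The extension $N\to N'\subseteq N$ of $\eta$ must be the identity, so $\eta$ is surjective on objects. The group $H$ of $N$ is also a model of $\T$.

Suppose that $m\ge2$ and that $H$ is not cyclic. Then $l(\eta)=c^k$ for some loop $c$ and some $k\ge2$. Take $h>0$ in $H$. The tuples $(h,0,\dots,0)$ and $(0,\dots,0,h)$ define homomorphisms $X_m\to H$. Their extensions to $N$ send $\eta(\xi_1)\circ c^{-1}$ to $h-h/k>0$ and to $-h/k<0$ respectively. So neither this arrow nor its inverse is positive, which is absurd. Hence, if $m\ge2$, then $N$ is isomorphic to some $X_r$.

If $m=1$ then $N=H\subseteq\Q$, and we may assume that $l(\eta)=1$. The extension property shows that the group of every model of $\T$ is stable under multiplication by $H$. Thus $H$ is a subring $\Z[\Sigma^{-1}]$ of $\Q$, and all these groups are $p$-divisible for $p\in\Sigma$.

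Consequently, if $\mathcal B$ contains some $\Z[\Sigma^{-1}]$ with $\Sigma\neq\emptyset$, it contains nothing else up to isomorphism. Otherwise it consists of groupoids $X_r$. Being non-empty and closed under retracts, it is then equivalent to $\La$ or to some $\La_{\le n}$ with $n\ge1$. In each case $\T$ is on the list.
\end{proof}

\section{The finitary theory}

We now ask how much of the infinitary axiom (E3) can be replaced by finitary, that is \emph{coherent}, sequents. The classifying topos of a coherent theory is a coherent topos; in particular, it has a generating family of compact objects which is closed under finite products.

\begin{theorem}\label{thm:notcoherent}
No non-degenerate subtopos of the epicyclic topos classifies a coherent theory, over any signature.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:Q}, such a subtopos has a point $p$ corresponding to the model $\Q$. Let $Y$ be the object of strict loops of its universal model, so that $p^*Y=\Q_{>0}$. For $m,n\ge1$ let $R_{m,n}\subseteq Y\times Y$ be defined by the formula $(\exists t)(t\circ f^m=g^n\circ t)$. By (E2) and (E3) these subobjects cover $Y\times Y$.

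Suppose that the subtopos is coherent. Since $p^*Y\neq\emptyset$, there is an arrow $k\colon K\to Y$ with $K\times K$ compact and $p^*K\ne\emptyset$. Then $k\times k$ factors through the union of finitely many $R_{m,n}$. So only finitely many ratios occur between elements of the image of $p^*k$. But this image is non-empty and invariant under the automorphisms of $p$, which act on $\Q_{>0}$ as the multiplications by all positive rationals. This is a contradiction.
\end{proof}

The best finitary approximation to $\T_E$ is given by the following theory. Its last scheme is modelled on the regular ordered groups of Robinson and Zakon \cite{RZ}.

\begin{definition}
The coherent theory $\T_F$ consists of $\GT$, (E1) and the following sequents, where $f\colon a\to a$ abbreviates $\dom f=a\wedge\cod f=a$:
\begin{enumerate}[(F1)]
\item $(f,g\colon a\to a)\vdash_{a,f,g}f\circ g=g\circ f$;
\item $\Phi_1(h)\vdash_{h,b}(\exists f,g)\big(P(f)\wedge P(g)\wedge\cod f=b\wedge g\circ f=h\big)$;
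\item for each $k\ge2$, the sequent with premise $(f,g,h\colon a\to a)\wedge\Phi_1(h)$ and conclusion
\[
(\exists z,u,v\colon a\to a)\Big(\Phi_1(z)\wedge P(h\circ z^{-1})\wedge\bigvee_{0\le i,j<k}(f=z^iu^k\wedge g=z^jv^k)\Big).
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:finitary}
A coherent sequent is provable in $\T_E$ if and only if it is provable in $\T_F$. The set of these sequents is decidable, and it is not axiomatized by any finite set of coherent sequents.
\end{theorem}

Recall that a \emph{$\Z$-group} is a totally ordered abelian group $H$ with a least element $\eps>0$ such that $H/\Z\eps$ is divisible. By Presburger's theorem, $\Z$-groups are elementarily equivalent to the ordered group $\Z$, whose first-order theory is decidable (see \cite[\S3.1]{Marker}).

\begin{lemma}\label{lem:presburger}
Let $H$ be a $\Z$-group, and $M$ an $H$-groupoid with $n$ objects in which every $A_{ij}$ has a least element. Then $M$ is elementarily equivalent to $X_n$.
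\end{lemma}

\begin{proof}
The structure $M$ is interpreted in $H$ with the parameters $d_{ij}=\min A_{ij}$. Let $\sigma$ be a first-order sentence true in $X_n$. Consider the assertion that, for all parameters $(d_{ij})$ which define an $H$-groupoid, this groupoid satisfies $\sigma$. It is a first-order sentence about the ordered group $H$. It holds for $\Z$ by Lemmas \ref{lem:coord} and \ref{lem:union}, and hence for every $\Z$-group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finitary}]
The axioms of $\T_F$ hold in each $X_n$; in (F3) one takes for $z$ the strict generator. Conversely, let $\sigma$ be a coherent sequent valid in every $X_n$. By Fact 2, it suffices to verify $\sigma$ in each set-based model $M$ of $\T_F$.

By (E1) and (F2), $M$ is connected, with non-trivial vertex groups. By (F1) these are canonically identified. Their orders agree, since in (F2) the conjugate $fhf^{-1}=fg$ is positive. So $M$ is an $H$-groupoid for some $H\ne0$, and (F2) says that each $A_{ij}+A_{ji}$ contains every element $>0$ of $H$. Non-empty full subgroupoids of $M$ are again models of $\T_F$. As $\sigma$ is preserved by directed unions, we may assume that $M$ has a finite number $n$ of objects.

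By (F3), any two elements of $H/kH$ lie in a cyclic subgroup, so an element of maximal order generates $H/kH$. Applying (F3) again, with $f$ representing a generator, we find:
\begin{equation}\label{eq:gen}
\text{for all $k\ge2$ and $h>0$ there is $z$ with $0<z\le h$ and $H=\Z z+kH$.}
\end{equation}

Suppose first that $H$ has a least element $\eps>0$. Then it is a $\Z$-group by \eqref{eq:gen}. By (F2), each $A_{ij}$ contains an element $h$ such that $h-\eps$ is a lower bound, so it has a least element. Lemma \ref{lem:presburger} shows that $\sigma$ holds in $M$.

Suppose now that $H$ is dense. By Lemma \ref{lem:dense}(a) we may assume that $M=G(H,x)$ with $x\in\bar H^n$. Let $(\bar H^*,H^*)$ be a $|\bar H|^+$-saturated elementary extension of the pair of ordered groups $(\bar H,H)$. Then $M^*=G(H^*,x)$ is an elementary extension of $M$. We shall place between $M$ and $M^*$ a groupoid to which Lemma \ref{lem:presburger} applies.

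We work in the ordered vector space $\Q\otimes\bar H^*$. Let $V$ be the subspace spanned by $H$ and the $x_i$, and let $(x_i)_{i\in B}$ be a basis of $V$ modulo $\Q H$. By density, \eqref{eq:gen} and saturation, there is $\eps>0$ in $H^*$ such that
\[
\eps<|v|\ \text{ for all }v\in V\setminus\{0\},\qquad H^*=\Z\eps+kH^*\ \text{ for all }k\ge1.
\]
By density and saturation again, there are $x'_i\in H^*$, for $i\in B$, with $k|x'_i-x_i|<\eps$ for all $k\ge1$. Let $\pi$ be the linear map on $V$ which fixes $H$ pointwise and sends $x_i$ to $x'_i$ for $i\in B$. Then $|\pi v-v|<\eps$ for all $v\in V$. In particular, for $v\neq0$, $|\pi v|$ exceeds every rational multiple of $\eps$.

Put $K=H^*\cap(\pi V\oplus\Q\eps)$. The group $K/\Z\eps$ is divisible: if $w\in K$ and $w=i\eps+ku$ with $u\in H^*$, then $u\in K$. Its torsion subgroup is $D=(K\cap\Q\eps)/\Z\eps$. The quotient by $D$ is the projection of $K$ to $\pi V$. This projection is divisible and contains $H$ and the $x'_i$, so it is all of $\pi V$. The group $D$ is divisible, hence injective, and meets the image of $H$ trivially. So there is a retraction $K/\Z\eps\to D$ which vanishes on the image of $H$. Let $L/\Z\eps$ be its kernel. Then
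\[
H\subseteq L\subseteq H^*,
\]
and the projection induces an isomorphism $L/\Z\eps\cong\pi V$.

It follows that $L$ is a $\Z$-group, whose least element $>0$ is $\eps$. Moreover, every $v\in V$ lies within a finite multiple of $\eps$ of an element of $L$. Applying this to $v=x_i-x_j$, we see that in $N=G(L,x)$ every $A_{ij}$ has a least element. By Lemma \ref{lem:presburger}, $\sigma$ holds in $N$. Now $M\subseteq N\subseteq M^*$, and homomorphisms preserve coherent formulae. A tuple satisfying the premise of $\sigma$ in $M$ thus satisfies its conclusion in $N$, hence in $M^*$, hence in $M$. This proves the first assertion.

The coherent sequents provable in $\T_F$ are recursively enumerable. So are the unprovable ones, since they are those which fail in some $X_n$, and truth in $X_n$ reduces, uniformly in $n$, to Presburger arithmetic. This gives decidability.

If a finite coherent axiomatization existed, then by compactness the instances of (F3) with $k\le r$ would suffice, for some $r$. The subgroup $\Z[1/r!]+\Z[1/r!]\sqrt2$ of $\R$ satisfies these instances and the other axioms. But it violates (F3) for every prime $k>r$.
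\end{proof}

\section{The epicyclic $\infty$-topos}

Let $\mathcal P$ be the $\infty$-topos of space-valued functors on $\La$. Its $0$-truncated objects form the epicyclic topos $\mathcal E=[\La,\Set]$. For a topology $J$ on $\La\op$, let $\mathcal P_J$ be the $\infty$-topos of $J$-sheaves, that is, the left exact localization of $\mathcal P$ at the inclusions $S\to y_n$ with $S\in J$ \cite[\S6.2.2]{HTT}. For an $\infty$-topos $\mathcal X$, we write $\mathcal X_0$ for the Grothendieck topos of its $0$-truncated objects.

\begin{theorem}\label{thm:infty}
Let $\T$ be a quotient of $\T_E$ and $J$ the corresponding topology. For every $\infty$-topos $\mathcal X$, evaluation at the universal model is an equivalence between the $\infty$-category of left exact colimit-preserving functors $\mathcal P_J\to\mathcal X$ and the category of $\T$-models in $\mathcal X_0$.

In particular, the geometric morphisms $\mathcal X\to\mathcal P$ correspond to the oriented groupoids in $\mathcal X_0$ satisfying \textup{(E1)--(E3)}.
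\end{theorem}

We shall build the relevant objects of $\mathcal E$ from representables, using only colimits which keep objects $0$-truncated in every $\infty$-topos. For simplicial sets an approach of this kind is due to Anel \cite{Anel}.

Fix an inverse image functor $f^*\colon\mathcal E\to\mathcal X_0$. Let $F\colon\mathcal P\to\mathcal X$ be the colimit-preserving functor which agrees with it on representables \cite[Theorem 5.1.5.6]{HTT}. The functors $\tau_{\le0}F$ and $f^*\tau_{\le0}$ from $\mathcal P$ to $\mathcal X_0$ preserve colimits and agree on representables. So for $A\in\mathcal E$ there is a natural map $FA\to f^*A$, which exhibits $f^*A$ as the $0$-truncation of $FA$. We call $A$ \emph{good} if this map is an equivalence, that is, if $FA$ is $0$-truncated. The representables and the initial object are good.

\begin{lemma}\label{lem:good}
\begin{enumerate}[(a)]
\item If $A,B\subseteq Z$ and $A$, $B$, $A\cap B$ are good, then $A\cup B$ is good.
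\item If a family of good subobjects of $Z$ is closed under binary intersections, its union is good.
\item If $Z$ is a union of subobjects all of whose subobjects are good, then every subobject of $Z$ is good.
\item If $A\to B$ is an epimorphism and all the fibre powers $A$, $A\times_BA$, \dots\ are good, then $B$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In any $\infty$-topos, the pushout of two subobjects along their intersection is their union. Applied in $\mathcal P$, this shows that $F(A\cup B)$ is the pushout of $f^*A\leftarrow f^*A\cap f^*B\to f^*B$. Applied in $\mathcal X$, it shows that this pushout is a subobject of $f^*Z$.

(b) Finite unions are good by (a) and induction on the number of terms, since $(A_1\cup\dots\cup A_{r-1})\cap A_r$ is a union of $r-1$ members of the family. The whole union is their filtered colimit, and filtered colimits of $0$-truncated objects in an $\infty$-topos are $0$-truncated.

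(c) Given $A\subseteq Z$, apply (b) to the subobjects of $A$ contained in one of the given ones.

(d) In $\mathcal P$, the object $B$ is the colimit of the \v Cech nerve of $A\to B$. By hypothesis, $F$ sends this nerve to the \v Cech nerve of $f^*A\to f^*B$. The colimit of the latter in $\mathcal X$ is a subobject of $f^*B$.
\end{proof}

\begin{lemma}\label{lem:cosieves}
Every subobject of $y_n$ is good.
\end{lemma}

\begin{proof}
We use induction on $n$. If $e\colon X_n\to X_m$ is surjective on objects, the cosieve $\langle e\rangle$ which it generates is isomorphic to $y_m$, by Lemma \ref{lem:homs}(a). Let $D\subseteq y_n$ consist of the arrows which are not injective on objects. It is the union of the $\langle e\rangle$ with $m<n$, so all its subobjects are good by induction and Lemma \ref{lem:good}(c).

For $k\ge1$ let $\mathcal A_k$ be the family of cosieves of the form
\[
A\cup\bigcup_{u\in E}\langle u\rangle,
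\]
where $A\subseteq D$ is a cosieve and $E$ is a set of elements of $\Gamma_n$ of degree $k$. Those with $|E|\le1$ are good, by Lemma \ref{lem:good}(a). They are closed under intersection, because by Lemma \ref{lem:homs}(d) two elements $u,u'$ of degree $k$ satisfy $\langle u\rangle=\langle u'\rangle$ or $\langle u\rangle\cap\langle u'\rangle\subseteq D$. By Lemma \ref{lem:good}(b), all the members of $\mathcal A_k$ are good.

Let $S\in\mathcal A_k$ and $S'\in\mathcal A_{k'}$, and let $k''$ be the least common multiple of $k$ and $k'$. Take $x\in S\cap S'$ outside $D$. In the notation of Lemma \ref{lem:homs}(d), $u_k$ and $u_{k'}$ exist and lie in $S$ and $S'$ respectively. Then $l(x)$ has a $k''$-th root. The arrow $u_{k''}$ factors through both $u_k$ and $u_{k'}$, so it lies in $S\cap S'$. This shows that $S\cap S'\in\mathcal A_{k''}$.

Thus $\bigcup_k\mathcal A_k$ is closed under intersection. By Lemma \ref{lem:homs}(c), every cosieve is the union of the members of this family which it contains. It is therefore good, by Lemma \ref{lem:good}(b).
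\end{proof}

\begin{lemma}\label{lem:powers}
Let $U\in\mathcal E$ be the object of arrows of the universal model. The terminal object and all the subobjects of $U^r$, for $r\ge1$, are good.
\end{lemma}

\begin{proof}
Let $C_r\subseteq U^r$ be the subfunctor of the tuples of arrows which form a connected graph and include a non-identity loop. Given such a tuple in $X_n$, the full subgroupoid on its vertices is isomorphic to some $X_m$. The tuple then defines a map $y_m\to C_r$ whose image contains it, and this map is monic by Lemma \ref{lem:homs}(a). By Lemmas \ref{lem:cosieves} and \ref{lem:good}(c), every subobject of $C_r$ is good.

Now let $B\subseteq U^r$ with $r\ge1$. Let $A$ be the functor of tuples
\[
(g_1,\dots,g_r,h,t_1,\dots,t_r),
\]
where $\vec g\in B$, $h$ is a strict loop, and $t_i\colon\dom h\to\dom g_i$. The projection $A\to B$ is an epimorphism. Its $s$-th fibre power is a subobject of $C_{r+s(r+1)}$, so $B$ is good by Lemma \ref{lem:good}(d). Finally, the same lemma applies to the epimorphism $U\to1$.
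\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infty}]
A colimit-preserving functor from a presheaf $\infty$-topos to an $\infty$-topos is left exact if it preserves the terminal object and the pullbacks of cospans of representables (\cite[Proposition 20.4.3.1]{SAG}; see also \cite[Theorem 2.1]{RS}). Since $y_n\subseteq U^n$, such a pullback is a subobject of a power of $U$. By Lemma \ref{lem:powers}, $F$ agrees naturally with $f^*$ on all the objects concerned. As $f^*$ and the inclusion $\mathcal X_0\subseteq\mathcal X$ preserve finite limits, $F$ is left exact.

Conversely, a left exact colimit-preserving functor $\mathcal P\to\mathcal X$ restricts to an inverse image functor $\mathcal E\to\mathcal X_0$. Restriction to representables therefore identifies these two kinds of functors with the same full subcategory of the $\infty$-category of functors $\La\op\to\mathcal X$. By Fact 1, this proves the theorem for $\T_E$.

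The left exact colimit-preserving functors on $\mathcal P_J$ correspond to those $F$ which invert the inclusions $S\to y_n$ with $S\in J$. By Lemma \ref{lem:cosieves}, $F$ inverts them if and only if $f^*$ does. This means that $f$ factors through $\Sh(\La\op,J)$, that is, that the corresponding model satisfies $\T$.
\end{proof}

\end{document}
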